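# Conserving quantum Boltzmann equation of composite fermions and anomalous Landau damping

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive and solve the quantum Boltzmann equation (QBE) of composite fermions without assuming that the gauge field stays in equilibrium. The drag of the gauge field removes both the mass renormalization and the damping of every odd angular harmonic of the Fermi surface displacement. It leaves the even harmonics unchanged. We prove that the response of the frequency-resolved QBE, collisions included, lies between the responses of two explicit closed equations. The bounds differ by at most a factor $5/4$ and merge at low frequency. For an interaction $v(q)\propto q^{\eta-2}$ with $1<\eta\le2$, the Landau damping $\Omega/q$ crosses over to $(\Omega/q)^{2/(1+\eta)}$. For $\eta=2$ the crossover function is a ratio of Airy functions. We also obtain the collective modes at and near $\nu=1/2$. The results hold within the one-loop and quasiclassical approximations that define the QBE, and a wide power-law range requires many fermion flavors.

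## I. INTRODUCTION

The metal at filling fraction $\nu=1/2$ is described by composite fermions coupled to a Chern-Simons gauge field [1]. For an interaction $v(q)\propto q^{\eta-2}$, transverse gauge fluctuations produce a self-energy proportional to $\omega^{2/(1+\eta)}$ when $1<\eta\le2$, and to $\omega\ln\omega$ when $\eta=1$. The effective mass therefore diverges. Gauge-invariant response functions have nevertheless been expected to keep their Fermi-liquid form [2,3].

Kim, Lee, and Wen (KLW) [4] explained this with a QBE built on the method of Prange and Kadanoff [5]. In their equation, the angular harmonic $l$ of the Fermi surface displacement carries a mass factor $g_l$. This factor grows smoothly with $l$ and saturates at the divergent single-particle value. The response functions look normal, while the energy gap near $\nu=1/2$ is set by large $l$.

Two steps of that derivation were not controlled. First, the gauge field was held in equilibrium, which violates momentum conservation. Second, the equation for the displacement did not close. The frequency dependence of the interaction was replaced by an angular cutoff, and the collision integral was dropped in computing the modes.

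Later studies of the collective modes [6-9] keep the same structure. The most recent, by Mandal [9], includes the damping and finds that $g_l$ grows linearly for both parities of $l$ at $\eta=2$. It concludes that driving the bosons out of equilibrium changes nothing at zero temperature.

A second line of work starts from the slow relaxation of odd harmonics in two-dimensional Fermi liquids [10]. Guo [11] and Gindikin, Maslov, and Chubukov [12] showed that boson drag, described by the Aslamazov-Larkin diagrams, cancels the leading damping of odd harmonics near a critical point. Guo also derived the resulting hydrodynamics. These calculations expand in $l\beta$, where $\beta$ is the scattering angle. The mass factor comes from $l\beta\sim1$ and lies beyond that expansion.

Here we remove both steps and obtain four results.

1. The drag term is found in closed form for arbitrary $l\beta$. It makes $g_l=1$ for every odd $l$, at all frequencies.
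2. The response of the full equation is bounded above and below by those of closed equations for the displacement.
3. The alternation of $g_l$ changes the exponent of the Landau damping. The solution contains all orders of the gauge coupling within the QBE.
4. The collective modes follow a new power law, and all odd cyclotron harmonics are unshifted.

We retain the two basic approximations of KLW, namely one-loop self-energies and integration over the fermion energy. The first is exact in random-flavor models [13]. The Appendix estimates that the second requires a large number $N$ of flavors. For $N=1$, neither the equation of KLW nor ours has a small parameter.

Section II sets up the model, and Section III derives the conserving QBE. Section IV proves the bounds. Sections V and VI give the response functions and the collective excitations, and Section VII discusses the implications.

## II. THE MODEL AND THE QUASICLASSICAL APPROXIMATION

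We take $N$ flavors of fermions with dispersion $\xi=k^2/2m-E_F$, coupled to a transverse gauge field. We work at zero temperature and imaginary frequency. The propagators are $G^{-1}=i\omega-\xi-\Sigma$ and $D^{-1}=\chi k^\eta+\Pi$. For small-angle scattering the vertex is $v_F$, and

$$\Sigma=v_F^2\int DG,\qquad \Pi=Nv_F^2\int GG, \tag{1}$$

with the static part of $\Pi$ absorbed in $\chi$. A conserving approximation [14] requires that both self-energies respond to a perturbation.

Following Refs. [4,5], we put the fermion momenta on the Fermi surface everywhere except in $\xi$, and define

$$\mathcal G(\theta,\omega)=\frac i\pi\int d\xi\,G .$$

In equilibrium $\mathcal G={\rm sgn}\,\omega$. A boson that takes a fermion from $\theta'$ to $\theta=\theta'+\beta$ has a momentum $\mathbf k$ of size $k_F|\beta|$. On a circle, exactly two transitions carry this momentum:

$$\theta'\to\theta,\qquad \theta+\pi\to\theta'+\pi . \tag{2}$$

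The Jacobian from the fermion momentum to the energies of the two states is $1/(v_F^2|\beta|)$. Equation (1) becomes

$$\Sigma(\theta,\omega)=-\frac i2\,\frac{v_Fk_F}{4\pi^2}\int d\beta\int d\nu\,D(\mathbf k,\nu)\,\mathcal G(\theta',\omega-\nu), \tag{3}$$

$$\Pi(\mathbf k,\nu)=-\frac{N}{8\pi|\beta|}\sum\int d\omega\,\mathcal G(\theta_{\rm out},\omega+\nu)\,\mathcal G(\theta_{\rm in},\omega)+{\rm const}, \tag{4}$$

where the sum runs over the transitions (2).

In equilibrium, Eq. (4) gives $\Pi=\gamma|\nu|/k$ with $\gamma=Nk_F/2\pi$. Hence

$$D=\frac{2\pi|\beta|}{N}\,d(\nu),\qquad d(\nu)=\frac1{b+|\nu|},\qquad b=\omega_1|\beta|^{1+\eta}, \tag{5}$$

where $\omega_1=2\pi\chi k_F^\eta/N$. We also define

$$c=\frac{E_F|\beta|}{\pi N},\qquad \alpha=\frac{E_F}{\pi N\omega_1}.$$

Then $(v_Fk_F/4\pi^2)D=c\,d$ and $c/b=\alpha|\beta|^{-\eta}$, so $\alpha$ is the dimensionless coupling. The equilibrium self-energy is $\Sigma=-i\sigma(\omega)$, where $\sigma$ is odd and

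$$\sigma(\omega)=\int d\beta\;c\,\ln(1+\omega/b)\qquad(\omega>0). \tag{6}$$

For $\eta>1$ we extend the $\beta$ integrals over the real line. This changes only regular Landau parameters, by amounts of order $\alpha$. For $\eta=1$ the integrals are cut off at $|\beta|=\pi$.

## III. CONSERVING QUANTUM BOLTZMANN EQUATION FOR THE GENERALIZED DISTRIBUTION FUNCTION

Consider a perturbation $U(\theta)$ of the fermion energy, with frequency $\Omega>0$ and wave vector $\mathbf q$ along $\theta=0$. We take $q$ small compared with the momenta of the exchanged bosons. The long-wavelength self-consistent field is included in $U$, so we compute irreducible response functions.

Write $\delta\mathcal G=2i\phi(\theta,\omega)$ and $\omega_\pm=\omega\pm\Omega/2$. We integrate $\delta G=G(\omega_+)(U+\delta\Sigma)G(\omega_-)$ over $\xi$. The result vanishes unless the two poles lie on opposite sides of the real axis. Thus $\phi=0$ for $|\omega|>\Omega/2$, and inside this window

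$$\left[\Omega+\sigma(\omega_+)-\sigma(\omega_-)+iv_Fq\cos\theta\right]\phi=U+\delta\Sigma . \tag{7}$$

An overline will denote the average over the window. The induced density at angle $\theta$ is

$$\delta n(\theta)=N_0\,[\,\Omega\,u(\theta)-U(\theta)\,],\qquad u=\overline\phi,\qquad N_0=Nm/2\pi . \tag{8}$$

The last term is the usual static contribution from high frequencies.

By Eq. (6), $\sigma(\omega_+)-\sigma(\omega_-)=\int d\beta\,c\,W(\omega)$, where

$$W(\omega)=\int_{-\Omega/2}^{\Omega/2}d\omega'\,d(\omega-\omega')=\ln\left(1+\frac{|\omega_+|}{b}\right)+\ln\left(1+\frac{|\omega_-|}{b}\right). \tag{9}$$

Varying $\mathcal G$ in Eq. (3) gives

$$\delta\Sigma_1=\int d\beta\,c\int d\omega'\,d(\omega-\omega')\,\phi(\theta',\omega'). \tag{10}$$

Equations (7) and (10) are the QBE of KLW at imaginary frequency. They contain both the Landau interaction and the collision integral.

We now vary $D$ as well. Equation (4) gives $\delta\Pi=-iNQ(\nu)/(4\pi|\beta|)$, where

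$$\begin{aligned}Q(\nu)=\int d\omega'\,\big\{&[\phi(\theta,\omega')+\phi(\theta'+\pi,\omega')]\,{\rm sgn}(\omega'-\nu)\\ +\,&[\phi(\theta',\omega')+\phi(\theta+\pi,\omega')]\,{\rm sgn}(\omega'+\nu)\big\}.\end{aligned} \tag{11}$$

Let $d_\pm=d(\nu\pm\Omega/2)$. Inserting $\delta D=-D_+\,\delta\Pi\,D_-$ in Eq. (3), we find the drag term

$$\delta\Sigma_2=\frac14\int d\beta\,c\int d\nu\,d_+d_-\,Q(\nu)\,{\rm sgn}(\omega-\nu). \tag{12}$$

All these terms commute with $\omega\to-\omega$, and $U$ is independent of $\omega$. We may therefore take $\phi$ even in $\omega$. With $\phi_{\rm o}(\theta)=[\phi(\theta)-\phi(\theta+\pi)]/2$, Eq. (11) reduces to

$$Q(\nu)=-2\,{\rm sgn}\,\nu\int_{|\omega'|<|\nu|}d\omega'\,[\phi_{\rm o}(\theta,\omega')-\phi_{\rm o}(\theta',\omega')].$$

This is odd in $\nu$. The odd part of ${\rm sgn}(\omega-\nu)$ is $-{\rm sgn}\,\nu$ for $|\nu|>|\omega|$ and zero otherwise. It follows that

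$$\delta\Sigma_2=\int d\beta\,c\int d\omega'\,P(\omega,\omega')\,[\phi_{\rm o}(\theta,\omega')-\phi_{\rm o}(\theta',\omega')], \tag{13}$$

$$P(\omega,\omega')=\int_{\max(|\omega|,|\omega'|)}^\infty d\nu\;d_+d_- . \tag{14}$$

Let $K$ and $P$ be the integral operators on the window with kernels $d(\omega-\omega')$ and $P(\omega,\omega')$. For $\phi=\sum_l\phi_l(\omega)e^{il\theta}$, the conserving QBE is

$$(\Omega+L_l)\,\phi_l+\frac{iv_Fq}{2}(\phi_{l+1}+\phi_{l-1})=U_l , \tag{15}$$

$$L_l=\int d\beta\;c\times\begin{cases}W-K\cos l\beta, & l\ \text{even},\\[2pt] W-K\cos l\beta-(1-\cos l\beta)\,P, & l\ \text{odd}.\end{cases} \tag{16}$$

No expansion in $l\beta$ has been made.

**Odd harmonics are conserved.** For $\nu>0$, Eq. (5) gives

$$d_--d_+=\min(2\nu,\Omega)\,d_+d_- .$$

This identity underlies the known cancellations between self-energy and Aslamazov-Larkin diagrams [11-13]. Applied to Eq. (14), it yields

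$$\int d\omega'\,P(\omega,\omega')=\int_{|\omega|}^\infty d\nu\,(d_--d_+)=\int_{|\omega|-\Omega/2}^{|\omega|+\Omega/2}d\nu\,d(\nu)=W(\omega). \tag{17}$$

Thus $P1=K1=W$, where $1$ is the constant function, and

$$L_l\,1=0\qquad\text{for every odd } l \text{ and every }\Omega. \tag{18}$$

For $l=\pm1$ this is required by Galilean invariance, and it checks the sign and size of Eq. (13). The equations of Refs. [4,9] do not have this property.

The mass correction cancels together with the damping. The reason is that the virtual processes which build up the mass have the kinematics (2), just as real collisions do. Two fermions either exchange places or scatter head-on, and neither process changes an odd harmonic.

**The operators $L_l$ are nonnegative.** We use the product $(f,f')=\overline{ff'}$ on real functions. First,

$$0\le K\le W. \tag{19}$$

The left inequality holds because $d(\nu)=\int_0^\infty ds\,e^{-s(b+|\nu|)}$ has a positive Fourier transform. The right one holds because

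$$(f,(W-K)f)=\frac1{2\Omega}\iint d\omega\,d\omega'\,d(\omega-\omega')\,[f(\omega)-f(\omega')]^2 .$$

This proves $L_l\ge0$ for even $l$.

For odd $l$, set $y=\Omega/b$. The extreme values of $W$ are

$$W_{\min}=\ln(1+y),\qquad W_{\max}=2\ln(1+y/2)\le2W_{\min}. \tag{20}$$

The kernel $P$ is smallest at $|\omega|=\Omega/2$, where it is independent of $\omega'$. By Eq. (17) that smallest value is $W_{\min}/\Omega$. Put $\tilde f=f-\overline f$. Since $W-P$ and $W-K$ both annihilate constants,

$$\begin{aligned}(f,(W-P)f)&=\frac1{2\Omega}\iint d\omega\,d\omega'\,P\,[f(\omega)-f(\omega')]^2\ \ge\ W_{\min}(\tilde f,\tilde f),\\ (f,(W-K)f)&\le(\tilde f,W\tilde f)\ \le\ 2W_{\min}(\tilde f,\tilde f).\end{aligned}$$

Hence $2(W-P)\ge W-K$. With $C=\cos l\beta$, the odd integrand of Eq. (16) equals

$$\tfrac12(1+C)\,(W-K)+\tfrac12(1-C)\,[\,2(W-P)-(W-K)\,],$$

which is nonnegative. Equation (15) therefore has a unique solution for every $q$ and every $\Omega>0$.

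## IV. QUANTUM BOLTZMANN EQUATION FOR THE FERMI SURFACE DISPLACEMENT

For even $l$, the function $L_l1$ depends on $\omega$, so Eq. (15) does not close on $u=\overline\phi$. We compare it with the closed equation

$$\Omega\,g_l\,u_l+\frac{iv_Fq}{2}(u_{l+1}+u_{l-1})=U_l , \tag{21}$$

for two choices of the mass factor:

$$g_l^\pm=\begin{cases}1, & l\ \text{odd},\\[2pt] 1+\alpha\displaystyle\int d\beta\,\frac{1-\cos l\beta}{|\beta|^\eta}\,F^\pm(y), & l\ \text{even}.\end{cases} \tag{22}$$

Here

$$F^+(y)=\frac{\overline W}{y}=\frac{2[(1+y)\ln(1+y)-y]}{y^2},\qquad F^-(y)=\frac{F^+(y)}{1+\min(\frac14,\frac{y^2}{32})}. \tag{23}$$

Let $U$ be real and contain only even or only odd harmonics. Define $R[U]=\langle U\phi\rangle$, where $\langle\cdots\rangle$ averages over $\theta$ and $\omega$. Let $R^\pm[U]$ be the same quantity computed from Eq. (21) with $g^\pm_l$. We prove the following statement.

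*For all $q$ and all $\Omega>0$, $R[U]$ lies between $R^-[U]$ and $R^+[U]$. The larger bound is at most $5/4$ times the smaller.*

The first step is an inequality at fixed $\beta$. With $\delta=\overline W\;\overline{W^{-1}}-1$, we claim that for $|C|\le1$,

$$(f,(W-CK)f)\ \ge\ \frac{(1-C)\,\overline W}{1+2\delta}\;\overline f^{\,2}. \tag{24}$$

For $C\ge0$, Eq. (19) gives $W-CK\ge(1-C)W$. The Cauchy-Schwarz inequality $\overline f^{\,2}\le(f,Wf)\,\overline{W^{-1}}$ then proves Eq. (24).

For $C<0$, write $f=f_0+f_1$, with $f_0$ constant and $\overline{Wf_1}=0$. Since $K1=W$ and $K\ge0$,

$$(f,(W-CK)f)\ \ge\ (1-C)\,\overline W f_0^2+(f_1,Wf_1).$$

Also $\overline{f_1}=\overline{Wf_1\,(W^{-1}-1/\overline W)}$, which implies $\overline{f_1}^{\,2}\le(f_1,Wf_1)\,\delta/\overline W$. One more use of Cauchy-Schwarz gives

$$\overline f^{\,2}\ \le\ \frac{1+(1-C)\delta}{(1-C)\,\overline W}\;(f,(W-CK)f).$$

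This proves Eq. (24), because $1-C\le2$.

Next we bound $\delta$. The Kantorovich inequality states that

$$\delta\le\frac{(W_{\max}-W_{\min})^2}{4W_{\min}W_{\max}} .$$

By Eq. (20), $\delta\le1/8$. Moreover $W_{\max}-W_{\min}\le y^2/[4(1+y)]$ and $W_{\min}\ge y/(1+y)$, so $\delta\le y^2/64$. Put $M=\Omega+L$. Integrating Eq. (24) over $\beta$, we have for even $l$

$$(f,M_lf)\ge\Omega g_l^-\,\overline f^{\,2},\qquad (1,M_l1)=\Omega g_l^+ . \tag{25}$$

For odd $l$, the operator $M_l$ is positive and has the constant as an eigenfunction. Therefore

$$(f,M_l^{-1}f)\ge\overline f^{\,2}/\Omega , \tag{26}$$

with equality for constant $f$.

The last step uses a minimum principle of the kind familiar from advection-diffusion problems [15]. Let $V=v_Fq\cos\theta$, which exchanges even and odd harmonics. For real $\psi(\theta,\omega)$ containing only even harmonics, define

$$E[\psi]=\langle\psi M\psi\rangle+\langle(U-V\psi)\,M^{-1}(U-V\psi)\rangle\qquad(U\ \text{odd}), \tag{27}$$

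$$E[\psi]=\langle\psi M\psi\rangle+\langle V\psi\,M^{-1}V\psi\rangle-2\langle U\psi\rangle\qquad(U\ \text{even}). \tag{28}$$

At the minimum of Eq. (27), the function $\phi=M^{-1}(U-V\psi)-i\psi$ solves Eq. (15), and $E=R$. At the minimum of Eq. (28), the solution is $\phi=\psi-iM^{-1}V\psi$, and $E=-R$.

Let $E^\pm$ be the same functionals with $M_l$ replaced by $\Omega g_l^\pm$. Equations (25) and (26) say that $E[\psi]\ge E^-[\overline\psi]$ and $E[\overline\psi]=E^+[\overline\psi]$. Hence

$$\min E^-\le\min E\le\min E^+ .$$

Since $g^-_l\le g^+_l\le\frac54g^-_l$, the statement follows.

From now on we take $\eta>1$. Rescaling $\beta$ in Eq. (22) gives, for even $l$,

$$g_l^\pm=1+\left|\frac l{l_0}\right|^{\eta-1}h^\pm\!\left(\frac{|l|}{l_c}\right), \tag{29}$$

$$l_0^{\,1-\eta}=\frac{\pi\alpha}{\Gamma(\eta)\sin[\pi(\eta-1)/2]},\qquad l_c=\left(\frac{\omega_1}{\Omega}\right)^{1/(1+\eta)} .$$

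The functions $h^\pm$ are positive, continuous and decreasing. Because $F^\pm(0)=1$, both satisfy $h^\pm(0)=1$. The two bounds therefore merge for $l\ll l_c$, where

$$g_l=1\quad(l\ \text{odd}),\qquad g_l=1+|l/l_0|^{\eta-1}\quad(l\ \text{even}). \tag{30}$$

For $\eta=2$ the even value is $1+\pi\alpha|l|$, whose slope agrees with Ref. [9].

For even $l\gg l_c$, the mass factor saturates at $g^\pm_\infty$, with

$$g_\infty^+=1+\frac{2(1+\eta)}{3+\eta}\,\frac{\sigma(\Omega)}{\Omega}. \tag{31}$$

This is the single-particle mass enhancement averaged over the window. We have $g_\infty^\pm-1\propto(\omega_0/\Omega)^{\kappa}$, where

$$\omega_0=\omega_1\,l_0^{-(1+\eta)},\qquad\kappa=\frac{\eta-1}{\eta+1}.$$

## V. RESPONSE FUNCTIONS AND LANDAU DAMPING

By Eq. (8), the transverse response, including the diamagnetic term, is

$$\Pi_T(q,\Omega)=\frac{\gamma\Omega}{q}\,Z,\qquad Z=v_Fq\,R[\sin\theta]. \tag{32}$$

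Ordinary Landau damping means that $Z$ tends to a constant for $\Omega\ll v_Fq$. For free fermions the constant is 1.

In Eq. (27) we substitute $\psi=(2/v_Fq)\sum_{n\ge1}(-1)^{n+1}w_n\sin2n\theta$. With $w_0=1$ and $a=2\Omega/v_Fq$, the bounds become

$$Z^\pm=\min_{w}\sum_{n\ge1}\left[\frac{(w_n-w_{n-1})^2}{a}+a\,g^\pm_{2n}w_n^2\right],\qquad Z^-\le Z\le Z^+ . \tag{33}$$

In Eq. (28) we take $U=1$ and $\psi\propto1+2\sum_{n\ge1}(-1)^nw_n\cos2n\theta$. This shows that the density response $\Pi_{00}=N_0(1-\Omega R[1])$ lies between the two values

$$\Pi^\pm_{00}=N_0\,\frac{v_Fq\,Z^\pm}{\Omega+v_Fq\,Z^\pm}. \tag{34}$$

One function therefore determines both responses.

We now let $l_0\to\infty$ at fixed $\Omega/\omega_0$ and fixed

$$x=\frac{\omega_q}{\Omega},\qquad \omega_q=\frac{v_Fq}{l_0}. \tag{35}$$

This is the limit $N\to\infty$ at fixed $\omega_1$. It keeps all powers of $x^{\eta-1}\propto\alpha\,(v_Fq/\Omega)^{\eta-1}$. The step $a=2/(xl_0)$ tends to zero, and $l/l_0=xs$ with $s=na$. A similar continuum limit has been used for tomographic transport in Fermi liquids [16].

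To justify the limit, interpolate $w_n$ linearly. The first sum in Eq. (33) is then $\int w'^2ds$, and no other interpolation gives less. On each step,

$$\left|a\,w_n^2-\int w^2ds\right|\le a\int(w^2+w'^2)\,ds .$$

The factor $g\ge1$ is bounded and uniformly continuous in $s$. The relative error in replacing the second sum by an integral thus vanishes with $a$, uniformly in $w$. We obtain

$$Z^\pm=\min_{w(0)=1}\int_0^\infty ds\left\{w'^2+\left[1+(xs)^{\eta-1}h^\pm\!\left(xs\,(\Omega/\omega_0)^{\frac1{1+\eta}}\right)\right]w^2\right\}. \tag{36}$$

This form shows why the effect is absent in the equation of KLW. If the odd harmonics carried the same factor $g(s)$ as the even ones, the integrand would be

$$\frac{w'^2}{g}+gw^2=\frac{(w'+gw)^2}{g}-(w^2)' .$$

Its minimum integral is 1 for every $g(s)$. The Fermi-liquid result of KLW thus depends on the equality of even and odd masses, which Eq. (18) rules out.

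For $\Omega/\omega_0\to0$, both $h^\pm$ increase to 1 and the bounds coincide. The solution of the full QBE in this limit is

$$Z(x)=-w'(0),\qquad w''=[\,1+(xs)^{\eta-1}]\,w,\qquad w(0)=1,\quad w(\infty)=0. \tag{37}$$

For $\eta=2$ this is the Airy equation, and

$$\boxed{\;Z(x)=-x^{1/3}\,\frac{{\rm Ai}'(x^{-2/3})}{{\rm Ai}(x^{-2/3})}\;} \tag{38}$$

For any $1<\eta\le2$, $Z\to1$ as $x\to0$. For $x\to\infty$ we rescale $s$ by $x^{-\kappa}$, after which the 1 in Eq. (37) is negligible. The decaying solution is then a modified Bessel function,

$$w\propto\sqrt s\;K_{1/p}\!\left(\frac2p\,x^{(\eta-1)/2}s^{p/2}\right),\qquad p=1+\eta .$$

Its expansion at small $s$ gives

$$Z\simeq A_\eta\,x^{\kappa},\qquad A_\eta=p^{-2/p}\,\frac{\Gamma(1-1/p)}{\Gamma(1+1/p)},\qquad A_2\simeq0.729 . \tag{39}$$

The harmonics that contribute have $l\sim l_0x^{2/(1+\eta)}$. They stay below $l_c$ as long as $x^2\ll\omega_0/\Omega$. In the opposite limit, the bracket in Eq. (36) tends to $g_\infty^\pm$ for every $s>0$, and $Z^\pm\to\sqrt{g_\infty^\pm}$.

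For $\omega_q\ll\omega_0$ there are therefore three regimes below $v_Fq$:

$$\Pi_T\simeq\frac{\gamma\Omega}{q}\times\begin{cases}1, & \omega_q\ll\Omega\ll v_Fq,\\[2pt] A_\eta\,(\omega_q/\Omega)^{\kappa}, & \omega_q^2/\omega_0\ll\Omega\ll\omega_q,\\[2pt] \sqrt{g_\infty(\Omega)}, & \Omega\ll\omega_q^2/\omega_0 .\end{cases} \tag{40}$$

In the last line, $g_\infty$ denotes a value between $g_\infty^-$ and $g_\infty^+$. This fixes the amplitude to within 12%.

In the middle regime $\Pi_T\propto(\Omega/q)^{2/(1+\eta)}$. Continuing $\Omega\to-i\omega$ at $\eta=2$ gives $\Pi_T\propto e^{-i\pi/3}(\omega/q)^{2/3}$, which has both a reactive and an absorptive part. In the last regime the divergent effective mass appears, through its square root, in a gauge-invariant response at zero effective field.

## VI. COLLECTIVE EXCITATIONS

Let $q\to0$ at fixed $\Omega/v_Fq$ and fixed $\alpha$. Then $l_c\to\infty$, and $g_l^\pm$ tends to Eq. (30) for each $l$. The minimizer of Eq. (33) decays exponentially, uniformly for $g\ge1$, so the two bounds have the same limit. The modes of the irreducible response obey

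$$\omega\,g_l\,u_l=\frac{v_Fq}2\,(u_{l+1}+u_{l-1}).$$

Eliminating the odd harmonics gives

$$\left(\frac{2\omega}{v_Fq}\right)^2g_{2n}\,u_{2n}=u_{2n+2}+2u_{2n}+u_{2n-2}. \tag{41}$$

Since $g_{2n}\to\infty$, the spectrum is discrete and accumulates only at $\omega=0$.

For $\eta=2$, Eq. (41) is the Bessel recursion. Its decaying solution for $n\ge0$ is

$$u_{2n}=J_{n+\mu}(X),\qquad X=l_0\left(\frac{v_Fq}{2\omega}\right)^2,\qquad\mu=\frac{l_0}2-X .$$

Transverse modes have $u_0=0$, and longitudinal modes have $u_{-2}=u_2$. The complete spectrum is therefore given by

$$J_\mu(X)=0\quad\text{(transverse)},\qquad J'_\mu(X)=0\quad\text{(longitudinal)}, \tag{42}$$

where the prime differentiates the argument.

For large $X$ we use $J_{-\lambda}=J_\lambda\cos\pi\lambda-Y_\lambda\sin\pi\lambda$ with $\lambda=-\mu$. At fixed $X-\lambda$, the ratios $Y_\lambda/J_\lambda$ and $Y'_\lambda/J'_\lambda$ tend to $-\sqrt3$ and $+\sqrt3$. The roots in $X$ thus have unit spacing, and in each sector

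$$\omega_n\simeq\frac{v_Fq}{2}\sqrt{\frac{l_0}{n}}\qquad(n\to\infty). \tag{43}$$

For general $\eta$, a semiclassical count of Eq. (41) gives $\pi^{-1}\int dl\,\arccos(\omega\sqrt{g_l}/v_Fq)$ modes above $\omega$ in each sector. Here $g_l$ is the even-harmonic value. Hence $\omega_n\propto v_Fq\,(l_0/n)^{(\eta-1)/2}$, in agreement with Eq. (43). The same count with the gauge field in equilibrium gives twice this exponent.

Away from $\nu=1/2$ we follow KLW and treat the effective field $\Delta B$ semiclassically. This adds $il\Delta\omega_c\phi_l$ to the left side of Eq. (15), where $\Delta\omega_c=\Delta B/m$. At $q=0$, Eq. (18) gives the exact solution

$$\phi_l=\frac{U_l}{\Omega+il\Delta\omega_c}\qquad(l\ \text{odd}). \tag{44}$$

Within the QBE, every odd cyclotron harmonic is thus unshifted and undamped, as $l=1$ is by Kohn's theorem. The even harmonics with $l\ll l_c$ lie at $l\Delta\omega_c/(1+|l/l_0|^{\eta-1})$.

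The semiclassical dispersion of KLW changes as well. Write Eq. (30) as $g=1+\frac12(1+\mathcal P)|l/l_0|^{\eta-1}$, where $\mathcal P$ is the rotation by $\pi$. Put $u=e^{-i\rho\sin\theta}\tilde u$ with $\rho=v_Fq/\Delta\omega_c\gg1$.

On smooth $\tilde u$, the operator $l$ becomes $-\rho\cos\theta$. The term containing $\mathcal P$ acquires the phase $e^{2i\rho\sin\theta}$ and averages out. What remains is

$$\omega\left[1+\tfrac12|\rho\cos\theta/l_0|^{\eta-1}\right]\tilde u=-i\Delta\omega_c\,\partial_\theta\tilde u .$$

Periodicity in $\theta$ gives the lowest branch for $\rho\ll l_c$:

$$\omega_{\rm cyc}(q)=\Delta\omega_c\left[1+\frac12\int_0^{2\pi}\frac{d\theta}{2\pi}\left|\frac{\rho\cos\theta}{l_0}\right|^{\eta-1}\right]^{-1}. \tag{45}$$

The mass correction is half of that in Eq. (70) of Ref. [4]. The transport gap belongs to $q\to\infty$, where our drag term does not apply, so we do not revise it.

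## VII. SUMMARY, CONCLUSION, AND IMPLICATIONS

KLW classified the Fermi surface fluctuations as smooth or rough. Once the gauge field is allowed to respond, their parity matters as well. Odd harmonics keep the bare mass, while even harmonics become heavy.

The closed equation (21) represents the full QBE with a proven error bound. Its solution, Eqs. (36)-(40), shows that the response at $\nu=1/2$ is not of the usual Fermi-liquid form for $\eta>1$. For the Coulomb case $\eta=1$, Eq. (18) and the bounds still hold. The even mass then grows only logarithmically, and there is no power law.

One consequence concerns the static structure factor. At low frequency, the electron density correlation function is proportional to $q^2/(\Pi_T+\chi q^\eta)$ [1]. The well-known term $q^3\ln q$ comes from the integral $q^3\int d\Omega/(\Omega Z)$, taken with $Z=1$ between $\Omega\sim q^{1+\eta}$ and $v_Fq$.

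Equation (36) cuts off this logarithm. Take $\omega_q\le\omega_0$ and $x\ge1$. Since $h^-(z)\ge{\rm const}\cdot\min(1,z^{1-\eta})$, the bracket in Eq. (36) exceeds $g_1={\rm const}\cdot x^\kappa$ for all $s>s_1=x^{-\eta/(1+\eta)}$. Therefore

$$Z\ \ge\ \frac{1}{s_1+g_1^{-1/2}}\ \ge\ {\rm const}\cdot x^{\kappa/2}.$$

The integral over $\Omega<\omega_q$ is then bounded uniformly in $q$. The term $q^3\ln(1/q)$ is replaced by $q^3(\ln l_0+{\rm const})$ when $N\to\infty$ is taken first.

Recent microscopic studies of the composite fermion liquid find $q^3$ without a logarithm [17]. The drag acts in that direction, but our calculation does not establish that it explains those results at $N=1$.

Two questions remain open. One is the size of the even-odd splitting at $N=1$, which requires going beyond the integration over $\xi$. The other is the effect of higher-loop self-energies. These are absent in random-flavor models [13], but not all of them are suppressed in the ordinary large-$N$ gauge theory [18].

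## Appendix

We estimate here the range of the quasiclassical approximation. These are order-of-magnitude estimates, and the derivations above do not use them.

A boson of angle $\beta$ has frequency of order $b$, and it takes the fermions off the Fermi surface by $\delta\xi\sim b+\sigma(b)$. At fixed boson momentum, this rotates the transitions (2) by $\delta\theta\sim\delta\xi/(E_F|\beta|)$. Equation (11) requires $l\,\delta\theta\ll1$. From Eqs. (5) and (6),

$$l\,\delta\theta\sim\frac{l|\beta|}{N}\left[1+(l_0|\beta|)^{\eta-1}\right].$$

This is of order $1/N$ for the relevant values $l\sim1/|\beta|\sim l_0$.

The angles for which $l\,\delta\theta>1$ escape the cancellation. For $l<Nl_0$ they give the odd harmonics a mass correction of order $(l/Nl_0)^{(\eta-1)/\eta}$, which vanishes in the limit of Section V. At finite $N$ we thus expect Eq. (39) to hold for $1\ll x\ll N^{(1+\eta)/2}$. The enhancement $Z$ should not exceed a value of order $N^{(\eta-1)/2}$.

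We also neglected $q$ in comparison with the boson momentum. Since $\omega_0\sim E_F/Nl_0^2$, at $|\beta|\sim1/l_0$ we have

$$\frac{q}{k_F|\beta|}\sim\frac{x\,\Omega}{N\omega_0}.$$

This too is of order $1/N$. The bosons inside $L_l$ therefore have momenta outside the range of Eq. (40), and that result is not to be inserted back into the kernel.
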